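\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Property}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{\sffamily $\cw$-superalgebras and truncated super-Yangians\\
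from a Cayley--Hamilton relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the finite $\cw$-superalgebra of $gl(Mp|Np)$
with Jordan blocks of size $p$ is the super-Yangian $Y(M|N)$ truncated at
level $p$, both for Dirac brackets and for quantum Hamiltonian reduction.
The Yangian generators arise as the coefficients of a Cayley--Hamilton
relation of degree $p$, which accounts for the truncation. Folding the
construction identifies the corresponding classical orthosymplectic
$\cw$-superalgebras with truncated twisted super-Yangians.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Ragoucy and Sorba \cite{RS} found that a finite $\cw$-algebra of type $A$
is a quotient of a Yangian when all the Jordan blocks of its nilpotent
element have the same size $p$. The quotient was recognized in \cite{BR1}
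as the truncation at level $p$ of the RTT presentation, and twisted
Yangians were shown to play the same role for orthogonal and symplectic
algebras \cite{Ra,Brown}. Briot and Ragoucy \cite[theorems 4.5 and 7.1]{BR}
carried both results over to superalgebras, at the level of Poisson
brackets. For $gl(Mp|Np)$, they compute two families of brackets by the
soldering procedure, build new generators recursively, and recover the
other brackets by a cohomological argument. The commutativity of the traces
of these generators enters as an assumption \cite[remark 1]{BR}.

Peng \cite{Peng} later proved the quantum theorem for $gl(Mp|Np)$, by the
method of Brundan and Kleshchev \cite[\S12]{BK}. He writes the generators
as a row determinant with suitable shifts and checks their invariance by
calculation. The conclusion then follows from the Miura map and two
structure theorems: Gow's theorem on bases and faithful tensor realizations
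of truncated super-Yangians \cite{Gow}, and the description of the graded
algebra of a finite $\cw$-superalgebra.

The work closest to ours is that of De Sole, Kac and Valeri on ordinary Lie
algebras, in the classical affine \cite{DSKVc} and quantum finite
\cite{DSKV} settings, for arbitrary nilpotent elements. Their Yangian matrix
is a quasideterminant, the inverse of a corner block of the resolvent of the
matrix of generators. In the quantum case this inverse does not exist over
the enveloping algebra. They construct it in a localization of a completed
Rees algebra, and identify its reduction with a shifted quasideterminant
through a long computation. Derkachov and Getta \cite{DG} have recently
revisited the rectangular case, also with quasideterminants in a localized
ring.

\medskip

Our purpose is to prove the theorem with nothing beyond linear algebra,
$sl(2)$ representations and the Poincar\'e--Birkhoff--Witt (PBW) theorem for
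Lie superalgebras. We keep the corner block, but invert it only after the
reduction, when it is a series with leading term $1$. What replaces the
calculations above is the following observation. Once the constraints are
imposed, the first block columns of the powers $1,J,\dots,J^{p-1}$ of the
matrix of generators form a unitriangular matrix. Gaussian elimination thus
expresses the first block column of $J^p$ through them, and each step of the
elimination automatically produces a coefficient in the $\cw$-superalgebra,
even in the quantum case. These $p$ coefficients are the Yangian generators.
No determinant, shift, localization, Miura map or cohomology is needed, and
the PBW bases of both algebras are obtained along the way.

Several ingredients are borrowed. For $N=0$, property \ref{corner} is in
\cite{DSKV} and is stated separately in \cite{DG}; Yangian relations between
powers of $J$ go back to Olshanski's centralizer construction, see
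\cite{Molev}. Passing to a companion matrix in a Krylov basis is classical,
and gives a well-known Drinfeld--Sokolov gauge \cite{DS}. The covariant
columns of section \ref{quantum} belong to the theory of translation for
$\cw$-algebras \cite{Goodwin}. Lemma \ref{dirac} is a standard fact on gauge
fixing \cite{Feher}, and folding comes from \cite{FRS,Ra,BR}. We prove what
we use of each.

Sections \ref{secY} and \ref{secW} contain the definitions, and section
\ref{secMain} the proof for $gl(Mp|Np)$, classical and then quantum. Section
\ref{secFold} treats the orthosymplectic theorem of \cite{BR}, whose
statement has to be corrected for even $p$.

\section{Super-Yangians and their truncations\label{secY}}

\subsection{Graded matrices}

Let $V=\CC^{M|N}$, and let $[a]$ be the parity of its $a$-th basis vector.
Tensor products are graded. A \emph{matrix over} a superalgebra (or module)
$\ca$ is an even element
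\[
Z=\sum_{a,b}(-1)^{[a][b]+[b]}E_{ab}\otimes Z^{ab}\ \in\ \End V\otimes\ca .
\]
With this sign, the entries $Z^{ab}$ multiply by the usual rule. We write
$Z_1$, $Z_2$ for the two copies of $Z$ in $\End V\otimes\End V\otimes\ca$.
The graded permutation $P=\sum(-1)^{[b]}E_{ab}\otimes E_{ba}$ satisfies
$P^2=1$ and $PZ_1=Z_2P$.

The commutator $[Z_1,Z'_2]$ collects the graded commutators
$[Z^{ab},Z'^{cd}\}$. Over a Poisson superalgebra, $\{Z_1,Z_2'\}$ collects
the Poisson brackets (PB) in the same way. In that case $Z_1$ and $Z'_2$
commute, and the Leibniz rule gives
\begin{equation}
\{Z_1^{-1},Z_2'^{-1}\}=Z_1^{-1}Z_2'^{-1}\,\{Z_1,Z'_2\}\,Z_1^{-1}Z_2'^{-1}.
\label{inv}
\end{equation}
Identities with spectral parameters are identities of Laurent series in
$u^{-1}$ and $v^{-1}$, once the denominators $u\pm v$ are cleared.

\subsection{Quantum and Poisson truncations}

Fix $p\geq1$, and set $T(u)=1+\sum_{r=1}^pT_{(r)}u^{-r}$ and $R(u)=1-P/u$.

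\begin{defi}
The truncated super-Yangian $\wh Y_p(M|N)$ is generated by the entries of
$T_{(1)},\dots,T_{(p)}$, with the relations
\begin{equation}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v).
\label{RTT}
\end{equation}
Its classical version $Y_p(M|N)$ is the free supercommutative algebra on
the same entries, with
\begin{equation}
\{T_1(u),T_2(v)\}=\frac{1}{u-v}\,[P,\,T_1(u)T_2(v)].
\label{PBY}
\end{equation}
\end{defi}
In components, with $T_{(0)}=1$ and $T_{(r)}=0$ for $r>p$, relation
(\ref{RTT}) reads
\begin{equation}
[T^{ab}_{(q)},T^{cd}_{(s)}\}=(-1)^{[a][b]+[a][c]+[b][c]}
\sum_{r=0}^{\min(q,s)-1}\Big(T^{cb}_{(r)}T^{ad}_{(q+s-1-r)}
-T^{cb}_{(q+s-1-r)}T^{ad}_{(r)}\Big).
\label{comp}
\end{equation}
The right-hand side has total level $q+s-1$. By induction on the level,
$\wh Y_p(M|N)$ is therefore spanned by the ordered monomials in its
generators, with no odd generator repeated.

Multiplying the PB by a constant $c\neq0$ is compensated by
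$T(u)\to T(cu)$. Hence the sign and normalization of Poisson brackets do not
affect any isomorphism class below.

\section{$\cw_p(M|N)$ superalgebras\label{secW}}

\subsection{The matrix of generators}

Let $\cg=gl(Mp|Np)=\End(\CC^p\otimes V)$. A matrix $Z$ on $\CC^p\otimes V$
consists of blocks $Z^{ij}$, which are matrices on $V$. From now on, the
indices $i,j,k,l\in\{1,\dots,p\}$ label blocks. Let $\cg_d\subset\cg$
consist of the elements supported on the blocks $(i,i+d)$, and put
$\cn=\bigoplus_{d>0}\cg_d$. This is the weight grading for the $sl(2)$
principal in $(M+N)\,gl(p)$, which is generated by
\[
\eps_\pm=e_\pm\otimes1,\qquad e_-=\sum_{i<p}E_{i+1,i},\qquad
e_+=\frac12\sum_{i<p}i(p-i)\,E_{i,i+1}.
\]

The matrix of generators $J\in\End(\CC^p\otimes V)\otimes\cg$ is defined by
$\str(\xi J)=\xi$ for all $\xi\in\cg$, the product and the supertrace being
taken in the first factor. It is the Casimir tensor of the supertrace form.
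Its image in the fundamental representation is the graded permutation $\PP$
of $(\CC^p\otimes V)^{\otimes2}$. The invariance of this tensor reads
\begin{equation}
[J_1,J_2]=[\PP,J_1]\ \text{ in }\cu(\cg),\qquad
\{J_1,J_2\}=[\PP,J_1]\ \text{ in }\Sym(\cg),
\label{JJ}
\end{equation}
where the symmetric superalgebra $\Sym(\cg)$ carries the Lie--Poisson
bracket. In other words, $\{\xi,\cdot\}$ is the infinitesimal conjugation
$J\mapsto[J,\xi]$. The entries of the blocks $J^{kl}$, $k>l$, span $\cn$.
For $\xi\in\cg$ we set
\[
\phi_\xi=\str\big(\xi(J-\eps_-)\big)=\xi-\str(\xi\eps_-).
\]

\subsection{Dirac brackets\label{secDirac}}

As in \cite{BR}, we require $J-\eps_-$ to have components along $sl(2)$
highest weight vectors only:
\begin{equation}
J=\eps_-+\sum_{r=1}^pe_+^{\,r-1}\otimes W_{(r)} .
\label{slice}
\end{equation}
The constraints are thus the $\phi_\xi$, with $\xi$ in a basis of
$(\ker\ad\eps_+)^\perp=[\eps_+,\cg]$.

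\begin{defi}
$\cw_p(M|N)=\cw(gl(Mp|Np),(M+N)gl(p))$ is the quotient of $\Sym(\cg)$ by
these constraints, that is, the free supercommutative algebra on the entries
of the $W_{(r)}$. It carries the Dirac bracket
\begin{equation}
\{F,F'\}_*=\{F,F'\}-\sum_{\xi,\eta}\{F,\phi_\xi\}\,(\Delta^{-1})_{\xi\eta}\,
\{\phi_\eta,F'\},\qquad\Delta_{\xi\eta}=\{\phi_\xi,\phi_\eta\}.
\label{DB}
\end{equation}
Here $F,F'\in\Sym(\cg)$ are any representatives, and (\ref{slice}) is
substituted after each PB is taken.
\end{defi}
We use a single fact about this bracket: \emph{the sum in (\ref{DB})
vanishes when $F$ and $F'$ both Poisson-commute with $\cn$}. This is lemma
\ref{dirac}.

\subsection{Quantum reduction}

Let $\ci$ be the left ideal of $\cu(\cg)$ generated by the $\phi_\xi$,
$\xi\in\cn$, or equivalently by the entries of
\[
\phi^{kl}=J^{kl}-\delta_{k,l+1},\qquad k>l .
\]
Put $\cm=\cu(\cg)/\ci$.

\begin{defi}
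The quantum $\cw$-superalgebra is
$\wh\cw_p(M|N)=\{w\in\cm\ |\ \ci\,w=0\}$.
\end{defi}
This is the algebra considered in \cite{Peng}, and we abbreviate it to
$\wh\cw$. For $w\in\wh\cw$, the product $(x+\ci)\,w=xw$ is well defined. It
makes $\wh\cw$ an algebra and $\cm$ a $(\cu(\cg),\wh\cw)$-bimodule. The
projection $\cu(\cg)\to\cm$ restricts to an algebra homomorphism from the
graded centralizer of $\cn$ to $\wh\cw$.

\section{$\cw_p(M|N)$ as a truncated super-Yangian\label{secMain}}

\subsection{The corner of the resolvent}

Over $\cu(\cg)$ or $\Sym(\cg)$, consider
\begin{equation}
G(u)=u^p\big((u-J)^{-1}\big)^{p1}=\sum_{s\geq0}(J^s)^{p1}\,u^{p-1-s}.
\label{G}
\end{equation}

\begin{prop}\label{corner}
In $\cu(\cg)$, for all $i$, $s\geq0$ and $k>l$, one has
\begin{gather}
\big[(J^s)^{i1}_1,\,J^{kl}_2\big]=\delta_{il}\,P\,(J^s)^{k1}_1,\label{cov}\\
G_1(u)\,G_2(v)\,R(u-v)=R(u-v)\,G_2(v)\,G_1(u).\label{GGR}
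\end{gather}
In $\Sym(\cg)$, (\ref{cov}) holds for the PB, and
\begin{equation}
\{G_1(u),G_2(v)\}=-\frac1{u-v}\,[P,\,G_1(u)G_2(v)].\label{PBG}
\end{equation}
In both cases, the coefficients of $G(u)$ have zero bracket with $\cn$.
\end{prop}
\prf
By (\ref{JJ}) and the Leibniz rule, the bracket of $J_1^s$ with $J_2$ is
$[\PP,J_1^s]=\PP(J_1^s-J_2^s)$. Take the block $(i,1)$ in the first space
and the block $(k,l)$ in the second. Since $\PP$ exchanges the two row
indices, the result is
$P\big(\delta_{il}(J^s)_1^{k1}-\delta_{k1}(J^s)_2^{il}\big)$. This is
(\ref{cov}), because $k>1$. For $i=p$ it vanishes, because $l<p$, and this
proves the last assertion.

Next, $A(u)=u-J$ satisfies
\[
\PP A_1(u)A_2(v)-A_2(v)A_1(u)\PP
=\PP\big(A_1(u)A_2(v)-A_1(v)A_2(u)\big)=(u-v)\,[\PP,J_1].
\]
So (\ref{JJ}) says that $A(u)$ obeys (\ref{RTT}), respectively (\ref{PBY}),
with $\PP$ in place of $P$. Its inverse then obeys (\ref{GGR}), respectively
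(\ref{PBG}), with $\PP$ in place of $P$. Taking the block $(p,1)$ in both
spaces turns $\PP$ into $P$.
\finprf

\subsection{A Cayley--Hamilton relation}

We call a matrix $H$ on $\CC^p\otimes V$ \emph{Hessenberg} if
$H^{kl}=\delta_{k,l+1}$ for all $k>l$. The matrix (\ref{slice}) is an
example.

\begin{prop}\label{krylov}
Let $H$ be a Hessenberg matrix over a supercommutative algebra, and let
$y_{(s)}$ be the first block column of $H^s$. There are unique matrices
$L_{(1)},\dots,L_{(p)}$ on $V$ such that
\begin{equation}
y_{(p)}+y_{(p-1)}L_{(1)}+\dots+y_{(0)}L_{(p)}=0 .
\label{CH}
\end{equation}
At $J=H$, the series $G(u)$ is the inverse of
$L(u)=1+\sum_{r=1}^pL_{(r)}u^{-r}$.
\end{prop}
\prf
By induction on $s$, the blocks of $y_{(s)}$ satisfy
\begin{equation}
y_{(s)}^k=\delta_{k,s+1}\qquad\text{for }k>s .
\label{tri}
\end{equation}
Hence $K=(y_{(0)},\dots,y_{(p-1)})$ is block upper unitriangular. It is
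invertible, which gives (\ref{CH}).

By (\ref{tri}) again,
$G(u)=\sum_sy^p_{(s)}u^{p-1-s}=1+O(u^{-1})$. For $q\geq1$, the coefficient
of $u^{-q}$ in $G(u)L(u)$ is $\sum_{r=0}^py^p_{(q-1+p-r)}L_{(r)}$, where
$L_{(0)}=1$. This is the last block of $H^{q-1}$ times the left-hand side of
(\ref{CH}), so it is zero.
\finprf

\subsection{Classical case}

\begin{theo}\label{thmCl}
Let $L(u)$ be attached to the matrix (\ref{slice}) by property \ref{krylov}.
Then $T(u)\mapsto L(u)$ is an isomorphism of Poisson superalgebras
$Y_p(M|N)\to\cw_p(M|N)$.
\end{theo}
\prf
Since $G(u)$ Poisson-commutes with $\cn$, lemma \ref{dirac} shows that
(\ref{PBG}) holds for the Dirac bracket. By (\ref{inv}), $L(u)=G(u)^{-1}$
obeys (\ref{PBY}). The map is therefore a Poisson homomorphism.

Give $W_{(r)}$ degree $r$. The block $J^{ij}$ of (\ref{slice}) is homogeneous
of degree $j-i+1$, so the coefficient $(J^{p-1+r})^{p1}$ of $u^{-r}$ in
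$G(u)$ is homogeneous of degree $r$. Expand it as a sum of products of
blocks. Then $W_{(r)}$ can only occur in a product whose other factors are
subdiagonal identity blocks, and there is exactly one such product for each
block $J^{i,i+r-1}$. Inverting the series, we find for $1\leq r\leq p$
\[
L_{(r)}=-c_rW_{(r)}+\big(\text{polynomial in }W_{(1)},\dots,W_{(r-1)}\big),
\qquad c_r=\sum_i(e_+^{\,r-1})_{i,i+r-1}>0 .
\]
Such a triangular change of free generators is invertible.
\finprf

\subsection{Quantum case\label{quantum}}

The Cayley--Hamilton relation keeps its form after quantization.

\begin{prop}\label{qCH}
Let $y_{(s)}$ be the image in $\cm$ of the first block column of $J^s$. Then
(\ref{tri}) holds, and so does (\ref{CH}), with coefficients
$\wh L_{(1)},\dots,\wh L_{(p)}$ which are matrices over $\wh\cw$.
\end{prop}
\prf
Call a block column $y$ over $\cm$ \emph{covariant} if
\begin{equation}
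\phi_2^{kl}\,y_1^i=-\delta_{il}\,P\,y_1^k\qquad\text{for all $i$ and all }k>l.
\label{covariant}
\end{equation}
By (\ref{cov}), every $y_{(s)}$ is covariant. Covariance is preserved by
sums, and by right multiplication by matrices over $\wh\cw$. For covariant
$y$, two facts can be read off (\ref{covariant}):
\begin{itemize}
\item[(a)] if $y^k=0$, the entries of $\phi^{kl}$, $l<k$, annihilate all the
entries of $y$;
\item[(b)] if $y^k=0$ for all $k>i$, then $y^i$ is a matrix over $\wh\cw$.
\end{itemize}

Equation (\ref{tri}) is clear for $s=0$. Assume it for $s-1$, and let $k>s$.
Then $y^k_{(s-1)}=0$, so (a) gives
\[
y^k_{(s)}=\sum_{l\leq s}\big(\phi^{kl}+\delta_{k,l+1}\big)\,y^l_{(s-1)}
=\delta_{k,s+1}\,y^s_{(s-1)}=\delta_{k,s+1}.
\]

We now clear the blocks of $y_{(p)}$ from the bottom up. Let $1\leq r\leq p$,
and suppose that the last $r-1$ blocks of the covariant column
$z=y_{(p)}+\sum_{q=1}^{r-1}y_{(p-q)}\wh L_{(q)}$ vanish. By (b),
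$\wh L_{(r)}=-z^{p+1-r}$ is a matrix over $\wh\cw$. By (\ref{tri}), the last
$r$ blocks of $z+y_{(p-r)}\wh L_{(r)}$ vanish. At $r=p$ we reach (\ref{CH}).
\finprf

\begin{theo}\label{thmQ}
The map $T(u)\mapsto\wh L(u)=1+\sum_{r=1}^p\wh L_{(r)}u^{-r}$ is an
isomorphism of superalgebras $\wh Y_p(M|N)\to\wh\cw_p(M|N)$.
\end{theo}
\prf
\emph{The map is a homomorphism.} By property \ref{corner}, the image
$\wh G(u)$ of $G(u)$ in $\cm$ is a series over $\wh\cw$ which obeys
(\ref{GGR}). By (\ref{tri}), it is $1+O(u^{-1})$. Multiplying (\ref{CH}) by
$J^{q-1}$ and taking the last block gives $\wh G(u)\wh L(u)=1$, exactly as
in property \ref{krylov}. Hence $\wh L(u)$ obeys (\ref{RTT}).

\emph{Symbols.} Filter $\cu(\cg)$, and thereby $\cm$ and $\wh\cw$, by giving
degree $j-i+1$ to the entries of $J^{ij}$ (the Kazhdan filtration). Graded
commutators lower the degree by one, so $\gr\cu(\cg)=\Sym(\cg)$ with its PB.
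Apply the PBW theorem with $\cn$ ordered to the right. It shows that
$\gr\cm$ is the free supercommutative algebra $\ca$ on the entries of the
blocks $H^{ij}$, $i\leq j$, of a generic Hessenberg matrix $H$, and that
$\gr\cu(\cg)\to\gr\cm$ is the substitution $J\mapsto H$. The generators of
$\ca$ have positive degree, and $\gr\wh\cw$ is a subalgebra of $\ca$.

The coefficient of $u^{-r}$ in $\wh G(u)$ has degree at most $r$, with
symbol $(H^{p-1+r})^{p1}$. On inverting the series, we see that
$\wh L_{(r)}$ has degree at most $r$, and that its symbol is the matrix
$L_{(r)}$ attached to $H$ by property \ref{krylov}.

\emph{The entries of the $L_{(r)}$ freely generate $\gr\wh\cw$.} With $K$ as
in the proof of property \ref{krylov}, relation (\ref{CH}) says that
$K^{-1}HK$ is the companion matrix
\[
C(L)=\eps_--\sum_{r=1}^pE_{p+1-r,p}\otimes L_{(r)} .
\]
If $H$ is specialized to $C(L')$, where the $L'_{(r)}$ have free entries,
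then $K=1$ and $L=L'$. The entries of the $L_{(r)}$ are therefore free.

Now let $F\in\ca$ be the symbol of an element $x+\ci$ of $\wh\cw$. For
$\xi\in\cn$ we have $[\xi,x\}\in\ci$. Taking symbols, $F$ is annihilated by
the vector fields $H\mapsto[H,\xi]$, $\xi\in\cn$. Write $K=e^\lambda$, where
$\lambda$ is a strictly block upper triangular matrix over $\ca$. The
matrices $e^{-z\lambda}He^{z\lambda}$ are Hessenberg, and by the chain rule
the polynomial $F(e^{-z\lambda}He^{z\lambda})\in\ca[z]$ has zero derivative.
Thus $F=F(C(L))$, which is a polynomial in the entries of the $L_{(r)}$.

\emph{Conclusion.} By induction on the degree, the ordered monomials in the
entries of the $\wh L_{(r)}$, with no odd entry repeated, form a basis of
$\wh\cw$. The corresponding monomials span $\wh Y_p(M|N)$, by (\ref{comp}).
So the map is bijective.
\finprf

\begin{rmk}\rm
The proof also shows that these monomials form a basis of $\wh Y_p(M|N)$,
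and that the isomorphism matches the level with the Kazhdan filtration.
The shifts of \cite{BK,Peng} come out of the elimination. For instance, if
$V=\CC$ and $p=2$, then $y_{(2)}^2=J^{11}+J^{22}-1$, and
$u^2\wh L(u)=(u-J^{11})(u-J^{22}+1)-J^{12}$ is the Capelli determinant.
\end{rmk}

\section{Folded $\cw$-superalgebras and twisted super-Yangians\label{secFold}}

\subsection{Classical truncated twisted super-Yangians}

Let $N=2n$. Let $t$ be the transposition on $\End V$ defined by a
nondegenerate even supersymmetric form. It is an involutive graded
anti-automorphism which preserves the supertrace. Thus
$Q=P^{t_1}=P^{t_2}$, and $(ZZ')^t=Z'^tZ^t$ for matrices over a
supercommutative algebra.

\begin{defi}
$Y_p(M|2n)^+$ is the supercommutative algebra generated by the entries of
$S(u)=1+\sum_{r=1}^pS_{(r)}u^{-r}$, subject to $S^t(-u)=S(u)$, with the PB
\begin{equation}
\{S_1(u),S_2(v)\}=\frac{[P,\,S_1(u)S_2(v)]}{u-v}
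+\frac{S_2(v)\,Q\,S_1(u)-S_1(u)\,Q\,S_2(v)}{u+v}.
\label{PBS}
\end{equation}
\end{defi}
This is the presentation used in \cite[sections 5.2 and 7.1]{BR}.

\subsection{Folding $gl(Mp|2np)$}

Equip $\CC^p$ with the form of matrix $(-1)^i\delta_{i+j,p+1}$. Its
transposition is $E_{ij}^t=(-1)^{i+j}E_{p+1-j,p+1-i}$, so that
$e_\pm^t=-e_\pm$. We extend $t$ to $\cg$ by tensor product, and put
$\tau(\xi)=-\xi^t$. This involutive automorphism fixes $\eps_\pm$, and it
preserves each $\cg_d$ and the supertrace form. It is the automorphism of
\cite[section 6.1]{BR}.

Its fixed subalgebra $\cg^+$ is the orthosymplectic superalgebra of
$\CC^p\otimes V$. The form on $\CC^p$ is symmetric for odd $p$ and
skew-symmetric for even $p$. Write $M=2m$ or $M=2m+1$. Then $V$ is the
orthogonal sum of $m+n$ hyperbolic planes, and of a line if $M$ is odd. Our
$sl(2)$ is accordingly principal in the following subalgebra
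$\mathcal H\subset\cg^+$:
\begin{equation}
\begin{array}{c|c|c|c}
 &\cg^+&\mathcal H\text{ for }M=2m&\mathcal H\text{ for }M=2m+1\\ \hline
p\text{ odd}&osp(Mp|2np)&(m+n)\,sl(p)&(m+n)\,sl(p)\oplus so(p)\\
p\text{ even}&osp(2np|Mp)&(m+n)\,sl(p)&(m+n)\,sl(p)\oplus sp(p)
\end{array}
\label{table}
\end{equation}
The first argument of $osp$ is always the orthogonal one.

Extend $\tau$ to $\Sym(\cg)$, so that $\tau(J)=-J^t$. Then $\Sym(\cg^+)$ is
the quotient of $\Sym(\cg)$ by the relations $F=\tau(F)$. We give it twice
the Lie--Poisson bracket of $\cg^+$, and denote this PB by
$\{\cdot,\cdot\}^+$. For $F,F'\in\Sym(\cg)$, one has in the quotient
\begin{equation}
\{F,F'\}^+=\{F,\,F'+\tau(F')\}.
\label{fold}
\end{equation}
Indeed, both sides obey the Leibniz rule in each argument. They agree on
$\cg$, since the class of $\xi\in\cg$ is $\frac12(\xi+\tau(\xi))\in\cg^+$.

The superalgebra $\cw(\cg^+,\mathcal H)$ is defined as in section
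\ref{secDirac}, with $\cg^+$ in place of $\cg$. Its generic matrix is
(\ref{slice}), subject to $J=-J^t$. As an algebra, it is therefore the
quotient of $\cw_p(M|2n)$ by the relations $F=\tau(F)$.

\subsection{$\cw(\cg^+,\mathcal H)$ and $Y_p(M|2n)^+$}

\begin{theo}\label{thmTw}
For $\cg^+$ and $\mathcal H$ as in (\ref{table}), the map
$S(u)\mapsto L(u)$ is an isomorphism of Poisson superalgebras
$Y_p(M|2n)^+\to\cw(\cg^+,\mathcal H)$.
\end{theo}
\prf
We have $\tau(J^s)=(-1)^s(J^s)^t$ and $E_{p1}^t=(-1)^{p-1}E_{p1}$. So
(\ref{G}) gives $\tau(G(u))=G^t(-u)$, and then $\tau(L(u))=L^t(-u)$ in
$\cw_p(M|2n)$. By theorem \ref{thmCl}, the entries of the $L_{(r)}$ are free
generators of $\cw_p(M|2n)$. Passing to the quotient thus imposes exactly
the relation $L^t(-u)=L(u)$, and the map is an isomorphism of algebras.

By (\ref{fold}) and (\ref{PBG}), we have in $\Sym(\cg^+)$
\begin{align*}
\{G_1(u),G_2(v)\}^+&=\{G_1(u),G_2(v)\}+\{G_1(u),G_2(-v)\}^{t_2}\\
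&=-\frac{[P,\,G_1(u)G_2(v)]}{u-v}
-\frac{G_2(v)\,Q\,G_1(u)-G_1(u)\,Q\,G_2(v)}{u+v}.
\end{align*}
By (\ref{fold}) and property \ref{corner}, $G(u)$ Poisson-commutes with
$\cn\cap\cg^+$. Lemma \ref{dirac} shows that the same formula holds for the
Dirac bracket. By (\ref{inv}), $L(u)=G(u)^{-1}$ then obeys (\ref{PBS}).
\finprf

\begin{rmk}\rm
In \cite[theorem 7.1]{BR}, the folded algebra is labelled by the first line
of (\ref{table}) for every $p$. For even $p$, the orthogonal and symplectic
types must be exchanged, as Brown \cite{Brown} observed for Lie algebras.

To see that this is necessary, take $M=2$, $n=0$ and $p=2$. The first line
would give $\cw(so(4),sl(2))=\Sym(sl(2)\oplus\CC)$. At every point where its
Poisson structure vanishes, the linearized Lie algebra is $sl(2)\oplus\CC$.
On the other hand, $Y_2(2|0)^+$ has one generator of degree 1, three of
degree 2, and a PB of degree $-1$. This PB vanishes at the origin, with a
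solvable linearization. The two Poisson algebras are thus not isomorphic.
\end{rmk}

\begin{rmk}\rm
Like theorem 7.1 of \cite{BR}, theorem \ref{thmTw} concerns Poisson
superalgebras. In \cite[section 7.2]{BR}, the quantum orthosymplectic
$\cw$-superalgebra is then introduced by quantizing the Yangian side. We do
not compare that algebra with a quantum reduction.
\end{rmk}

\appendix
\section{Dirac brackets of invariant functions}

Here $\cg$ stands for either $gl(Mp|Np)$ or $\cg^+$, with its grading
$\cg_d$ and its positive part $\cn$. In both cases the supertrace form is
nondegenerate. We ignore the overall normalization of the PB.

\begin{lem}\label{dirac}
On the constraints, the matrix $\Delta$ is invertible. If
$F,F'\in\Sym(\cg)$ Poisson-commute with $\cn$, then $\{F,F'\}_*=\{F,F'\}$
there.
\end{lem}
\prf
Choose a homogeneous basis of $[\eps_+,\cg]$. For $\xi\in\cg_d$ and
$\eta\in\cg_{d'}$, we have $\Delta_{\xi\eta}=\str([\xi,\eta\}J)$. On
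(\ref{slice}), this is zero if $d+d'>1$, and it is the constant
$\omega(\xi,\eta)=\str([\xi,\eta\}\eps_-)$ if $d+d'=1$.

The kernel of the form $\omega$ on $\cg$ is $\ker\ad\eps_-$, which is
complementary to $[\eps_+,\cg]$ by $sl(2)$ theory. So $\omega$ pairs the
components of degrees $d$ and $1-d$ of $[\eps_+,\cg]$ perfectly. Listing
first the basis vectors with $d>0$, we obtain
\[
\Delta=\begin{pmatrix}0&A\\B&D\end{pmatrix},
\]
where $A$ and $B$ are block triangular, with constant invertible diagonal
blocks. Hence
\[
\Delta^{-1}=\begin{pmatrix}-B^{-1}DA^{-1}&B^{-1}\\A^{-1}&0\end{pmatrix}.
\]
Since $F$ and $F'$ Poisson-commute with the constraints of the first group,
the sum in (\ref{DB}) involves only the lower right block of $\Delta^{-1}$,
which is zero.
\finprf

\end{document}
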